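\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{\textbf{On Superfield Covariant Quantization\\ over a Curved Base Supermanifold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the condition of zero curvature from BRST--antiBRST quantization in
general coordinates. On the triplectic supermanifold, no covariant correction
of the generating operators can restore the triplectic algebra unless the base
admits a flat symplectic connection. If the connection depends on the last
superfield component, however, the modified triplectic algebra can be realized
for every Fedosov supermanifold and every symmetric tensor. The master
operators extend to the entire curved base at the cost of one explicit cubic
term. A Fourier transformation identifies them with the de Rham and
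Koszul--Brylinski differentials, and the vacuum functional is independent of
both the gauge and the connection.
\end{abstract}

\section{Introduction}

The $Sp(2)$-covariant, triplectic and modified triplectic quantization schemes
\cite{BLT,3pl,mod3pl} are governed by doublets of odd operators $\Delta^{a}$,
$V^{a}$, $U^{a}$. In general coordinates \cite{gln1,gl}, these operators are
built from a symplectic form $\omega$, a symmetric connection $\Gamma$
preserving it, and a symmetric tensor $g$ on a base supermanifold $M$. A
superfield version was given in \cite{gglm}. Gitman, Moshin and Tomazelli
\cite{gmt} then allowed the tensor fields to depend on all the superfield
components. In each of these works the connection has to be flat, and $g$ has
to satisfy a system of differential equations.

The realization of the triplectic algebra for a curved connection was stated as
an open question in \cite{gln3}. To our knowledge, it has remained open. The
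later construction \cite{resh} again uses a flat connection. The analysis of
Grigoriev and Semikhatov \cite{gs}, completed by Batalin and Bering \cite{bb},
concerns normal forms of a pair of antibrackets that is already given. The
realization on differential forms of a K\"{a}hler manifold \cite{bn} uses
different variables and nondegenerate antibrackets. The higher-order formalism
\cite{bbd} takes nilpotent operators as its input. The restriction is a serious
one, since many symplectic manifolds, including cotangent bundles, have no flat
connection at all.

The purpose of this work is to answer the question of \cite{gln3} and to free
the scheme of \cite{gmt} from both of its conditions. We show that, in the
variables of \cite{gln1,gl}, a flat connection is indeed necessary
(Theorem~\ref{t1}). In the superfield variables, the modified triplectic
algebra has a realization for arbitrary $\omega$, $\Gamma$, $g$
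(Theorem~\ref{t2}). Our main result is that the quantization scheme itself
exists globally on any symplectic supermanifold and does not depend on the
connection (Theorems~\ref{t3} and~\ref{t4}).

We draw on two known ideas. The first is the symplectic exponential map, the
classical counterpart of Fedosov's flat connection \cite{F,ew}. The second is
Witten's interpretation of the Batalin--Vilkovisky operator as an exterior
derivative \cite{witten}, carried over to antiBRST symmetry by Henneaux
\cite{henneaux}. The new observation is that the two master operators are
together the pair of differentials of symplectic Hodge theory
\cite{koszul,ty}, with $Sp(2)$ acting as the Lefschetz $sl(2)$.

\section{Basic Objects}

This section fixes our notation and summarizes the scheme of \cite{gmt}. All
supermanifolds are real and finite-dimensional, which is the usual model for
the condensed notation of field theory. Operators and derivatives act from the
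left, $[\;,\;]$ is the supercommutator, and $\epsilon$ is the Grassmann parity.
We set $\varepsilon^{12}=-\varepsilon^{21}=1$. An odd operator $D$ corresponds
to the operator $F\mapsto(-1)^{\epsilon(F)}DF$ acting from the right in
\cite{gl,gmt}.

\subsection{Base Supermanifold}

Let $M$ be a connected supermanifold with coordinates $x^{i}$ and an even
symplectic form $\omega$. Let $\Gamma$ be a symmetric connection preserving
$\omega$, so that $M$ is a Fedosov supermanifold. Such connections always
exist: one glues the trivial connections of Darboux charts \cite{kostant} by a
partition of unity.

A local frame of vector fields $e_{i}$, of parity $\epsilon_{i}$, defines fibre
coordinates $\xi^{i}$, of parity $\epsilon_{i}+1$, on the odd tangent bundle
$\Pi TM$. Differential forms are functions on $\Pi TM$, and $df=\xi^{i}e_{i}f$.
We call a frame \emph{symplectic} if $\omega=\omega(\xi)=\frac{1}{2}
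\omega_{ij}\xi^{i}\xi^{j}$ with a fixed real numerical matrix
$\omega_{ij}=(-1)^{\epsilon_{i}+1}\omega_{ji}$, which vanishes for
$\epsilon_{i}\neq\epsilon_{j}$. Such a frame need not be a coordinate frame.
With $\omega^{ij}\omega_{jk}=\delta_{k}^{i}$, we put
\begin{equation}
\omega(\xi,\zeta)=\omega_{ij}\xi^{i}\zeta^{j}=\omega(\zeta,\xi),\qquad
\pi_{\xi}^{i}=\omega^{ij}\frac{\partial}{\partial\xi^{j}},\qquad
\Lambda=\frac{1}{2}\pi_{\xi}^{i}\frac{\partial}{\partial\xi^{i}}. \label{pi}
\end{equation}
Among the vertical vector fields with $\xi$-independent coefficients,
$\pi_{\xi}^{i}$ is singled out by $\pi_{\xi}^{i}\,\omega(\xi)=\xi^{i}$. This
defines it in any frame and shows that it transforms as $\xi^{i}$. Hence
$\Lambda$ is globally defined, and $[\Lambda,\xi^{i}]=\pi_{\xi}^{i}$.

The components $A_{ij}{}^{k}(x)$ of $\Gamma$ in the frame are defined by the
horizontal lifts
\[
\nabla_{i}^{\xi}=e_{i}-\mathcal{A}_{i}(\xi),\qquad
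\mathcal{A}_{i}(\xi)=\xi^{j}A_{ij}{}^{k}\frac{\partial}{\partial\xi^{k}}.
\]
In a symplectic frame, $\mathcal{A}_{i}(\xi)$ is an orthosymplectic vector
field. It therefore annihilates $\omega(\xi)$, commutes with $\Lambda$ and has
zero divergence. The symmetry of $\Gamma$ and the equality
$[\Lambda,\nabla_{i}^{\xi}]=0$ give, respectively,
\begin{equation}
d=\xi^{i}\nabla_{i}^{\xi},\qquad
d^{\Lambda}\equiv[\Lambda,d]=\pi_{\xi}^{i}\nabla_{i}^{\xi}. \label{dd}
\end{equation}
Here $d^{\Lambda}$ is the Koszul--Brylinski differential \cite{koszul}. Neither
$d$ nor $d^{\Lambda}$ depends on $\Gamma$, and
\begin{equation}
d^{2}=(d^{\Lambda})^{2}=[d,d^{\Lambda}]=0. \label{hodge}
\end{equation}
For supermanifolds, (\ref{hodge}) is verified at the end of Appendix~B.

\subsection{Triplectic Supermanifold}

The triplectic supermanifold $\mathcal{M}$ has coordinates
$(x^{i},\theta_{a}^{i})$, $a=1,2$, where each $\theta_{a}$ is a copy of $\xi$.
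We write $\pi^{ia}=\pi_{\theta_{a}}^{i}$ and define
\begin{equation}
\nabla_{i}=e_{i}-\mathcal{A}_{i}(\theta_{1})-\mathcal{A}_{i}(\theta_{2}),\qquad
\Delta^{a}=\pi^{ia}\nabla_{i},\qquad
V^{a}=\varepsilon^{ab}\theta_{b}^{i}\nabla_{i}. \label{DV}
\end{equation}
Up to constant factors, these are the operators of \cite{gl,gglm,gmt}. The term
with $\log\mathrm{sdet}\,\omega$ in those papers arises on moving $\pi^{ia}$
through $\nabla_{i}$. We use the antibrackets
$(F,G)^{a}=[[\Delta^{a},F],G]$, which differ from the customary ones by a
parity factor.

An even symmetric tensor $g$ is equivalent to an even $Sp(2)$-invariant
function $S_{0}$ quadratic in $\theta$. For a bosonic base,
$S_{0}=g_{ij}\theta_{1}^{i}\theta_{2}^{j}$. We put $U^{a}=[\Delta^{a},S_{0}]$.
The relations to be realized are
\begin{gather}
[\Delta^{a},\Delta^{b}]=0,\qquad[V^{a},V^{b}]=0,\qquad[\Delta^{a},V^{b}]=0,
\label{tr}\\
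[U^{a},U^{b}]=0,\qquad[\Delta^{a},U^{b}]+[U^{a},\Delta^{b}]=0,\qquad
[U^{a},V^{b}]=0. \label{mtr}
\end{gather}
Equations (\ref{tr}) are the triplectic algebra. Together with (\ref{mtr}) they
imply the modified triplectic algebra, in which the mixed relations are
required only after symmetrization in $a,b$.

\subsection{Superfield Description}

In the superfield approach \cite{L,gglm}, one adds variables $y^{i}$, which are
inert under changes of the coordinates $x^{i}$, and forms
\begin{equation}
z^{i}(\eta)=x^{i}+\eta^{a}\theta_{a}^{i}+\eta^{2}y^{i},\qquad
\mathcal{D}_{i}(\eta)=\eta^{2}\nabla_{i}
+\eta_{a}\frac{\partial}{\partial\theta_{a}^{i}}. \label{sf}
\end{equation}
The operators (\ref{DV}) are then written as $\eta$-integrals of expressions in
$z^{i}$ and $\mathcal{D}_{i}$. They contain no derivatives with respect to $y$,
so we may work in components.

In \cite{gmt}, the tensor fields depend on $z$, whereas $\Gamma$ depends only
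on $x$. The covariant constancy of the extended symplectic form under
$\mathcal{D}_{i}$ makes it independent of $\theta$, so it is a family of
symplectic forms labelled by $y$. Our constructions allow inert parameters
throughout and thus include this case. The main result of \cite{gmt} is that
the modified triplectic algebra holds if the curvature $R$ of $\Gamma$ and the
function $S_{0}$ satisfy
\begin{equation}
R=0,\qquad(S_{0},S_{0})^{a}=0,\qquad V^{a}S_{0}=0,\qquad\Delta^{a}S_{0}=0.
\label{old}
\end{equation}

\section{Curved Realization of (Modified) Triplectic Algebra}

We first determine what is possible on $\mathcal{M}$, then use the variables
$y$ to dispense with (\ref{old}), and finally construct the global quantization
scheme. The proofs are collected in the appendices.

\subsection{Obstruction on the Triplectic Supermanifold}

The anticommutators of the operators (\ref{DV}) are proportional to the
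curvature \cite{gl}. One might hope to cancel them by correcting the operators.
Let us therefore consider arbitrary $Sp(2)$-doublets of odd second-order
operators $\Delta^{a}$ and odd vector fields $V^{a}$ on $\mathcal{M}$, with
smooth coefficients depending on $x$ and $\theta$. We call them
\emph{admissible} if $V^{a}$ vanishes at $\theta=0$ and if, for every $f(x)$
and every function $\ell$ linear in $\theta$,
\begin{equation}
(f,\ell)^{a}\big|_{\theta=0}=\pi^{ia}\big((e_{i}f)\,\ell\big),\qquad
V^{a}f=\varepsilon^{ab}\theta_{b}^{i}e_{i}f+O(\theta^{2}). \label{adm}
\end{equation}
These conditions involve no connection. They say only that the leading terms
are the canonical ones determined by $\omega$.

\begin{theorem}
\label{t1}Admissible operators satisfying
\begin{equation}
[\Delta^{a},\Delta^{b}]=0,\qquad[V^{a},V^{b}]=0,\qquad
[\Delta^{a},V^{b}]+[\Delta^{b},V^{a}]=0 \label{weak}
\end{equation}
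exist on $\mathcal{M}$ if and only if $M$ admits a flat symmetric connection
preserving $\omega$.
\end{theorem}

The proof is in Appendix~A. An affine structure also appears in \cite{bb},
under assumptions on the ranks and the Casimir functions of the antibrackets.
No such assumptions are made here.

For example, there is no realization over $\mathbb{CP}^{n}$, which is simply
connected and not parallelizable. Nor is there one over $T^{\ast}\mathbb{CP}^{2}$,
whose first Pontryagin class is nonzero. The same conclusion holds on a product
of $\mathcal{M}$ with a space of inert variables, as used in \cite{gmt}, since
the theorem applies at each value of $y$.

\subsection{Extended Realization}

We now regard $y$ as a point of a second copy of $M$, with its own charts. It
is still inert under changes of the coordinates $x$. The base is embedded as
the diagonal $y=x$.

\begin{theorem}
\label{t2}Let $(M,\omega,\Gamma)$ be any Fedosov supermanifold and $g$ any even
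symmetric tensor. On a neighbourhood $\mathcal{O}\subset M\times M$ of the
diagonal there exist fields $\hat{\Gamma}(x,y)$ and $\hat{g}(x,y)$, which are a
symmetric connection and a symmetric tensor with respect to $x$, such that
\[
\hat{\Gamma}(x,x)=\Gamma(x),\qquad\hat{g}(x,x)=g(x),
\]
and the operators $\Delta^{a}$, $V^{a}$, $U^{a}$ built from $\omega(x)$,
$\hat{\Gamma}$, $\hat{g}$ satisfy (\ref{tr}) and (\ref{mtr}). Near the diagonal
the construction involves no choices. If $\Gamma$ is flat and $g$ is
covariantly constant, then $\hat{\Gamma}=\Gamma$ and $\hat{g}=g$.
\end{theorem}

The construction is given in Appendix~B. The connection $\hat{\Gamma}$ is flat
at each fixed $y$, and the curvature of $\Gamma$ is carried by its
$y$-dependence. The operators $\Delta^{a}$ are of second order, $V^{a}$ and
$U^{a}$ are vector fields, and the symplectic form is the original one.

Since $\hat{\Gamma}$ obeys the transformation law of a connection, the
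derivative (\ref{sf}) remains covariant, and the superfield expressions of
\cite{gmt} apply with $\Gamma$ replaced by $\hat{\Gamma}$. This provides an
extension of the connection coefficients to the superfield variables. The lack
of a covariant extension was noted in \cite{gln3,gmt}.

By Theorem~\ref{t1}, one cannot in general take $\mathcal{O}=M\times M$.
Quantization, however, uses only the combinations of $\Delta^{a}$ and $V^{a}$
that enter the master equations, and these do extend.

\subsection{Master Operators}

Fix a nonzero imaginary number $\kappa$ and a symplectic frame over an open
part of $M$. The connection $\Gamma$ is arbitrary. Put
$\psi_{\pm}^{ia}=\pi^{ia}\pm\kappa\varepsilon^{ab}\theta_{b}^{i}$, so that
$\Delta^{a}+\kappa V^{a}=\psi_{+}^{ia}\nabla_{i}$, and define
\begin{equation}
Q_{\kappa}^{a}=\Delta^{a}+\kappa V^{a}-\frac{1}{2\kappa}\,\psi_{+}^{ia}\,
\psi_{-}^{j1}A_{ij}{}^{k}\omega_{kl}\,\psi_{-}^{l2}. \label{Q}
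\end{equation}
The last term contains no $x$-derivatives. It vanishes if $\Gamma$ is flat and
the frame is parallel.

The operators act on \emph{amplitudes} $\Phi(x,\theta_{1},\theta_{2})$. These
are smooth or generalized functions, tempered in the even components of
$\theta$, and they may also depend on $y$. We introduce the invertible
transformation
\begin{equation}
(\mathcal{F}_{\kappa}\Phi)(x,\xi,\zeta)=\int d\theta_{1}\,
e^{-\kappa\,\omega(\theta_{1},\,\xi+\zeta)}\,\Phi(x,\theta_{1},\xi-\zeta),
\label{F}
\end{equation}
which has the form of the passage from a Weyl symbol to an integral kernel. We
interpret $\xi$ as the fibre coordinate of $\Pi TM$ in the chosen frame. The
variable $\zeta$ is treated as inert, like $y$.

\begin{theorem}
\label{t3}For every Fedosov supermanifold and every symplectic frame,
\begin{equation}
\mathcal{F}_{\kappa}Q_{\kappa}^{1}=2\kappa\,d\,\mathcal{F}_{\kappa},\qquad
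\mathcal{F}_{\kappa}Q_{\kappa}^{2}=d^{\Lambda}\mathcal{F}_{\kappa}. \label{main}
\end{equation}
The operators $Q_{\kappa}^{a}$ form an $Sp(2)$-doublet, do not depend on
$\Gamma$, and satisfy
\begin{equation}
[Q_{\kappa}^{a},Q_{\kappa}^{b}]=0. \label{QQ}
\end{equation}
The operators belonging to two frames $e$, $e^{\prime}$ are intertwined by an
invertible map $T_{e^{\prime}e}$, which acts pointwise in $x$, and
$T_{e^{\prime\prime}e^{\prime}}T_{e^{\prime}e}=T_{e^{\prime\prime}e}$.
\end{theorem}

The proof is in Appendix~C. The map $T_{e^{\prime}e}$ applies
$\mathcal{F}_{\kappa}$, changes $\xi$ to the new frame while leaving $\zeta$
fixed, and applies $\mathcal{F}_{\kappa}^{-1}$. A \emph{global amplitude} is a
collection of local amplitudes related by these maps. Equivalently, it is a
single form $\Psi=\mathcal{F}_{\kappa}\Phi$ on $M$, depending on $\zeta$ and
$y$.

Thus $Q_{\kappa}^{a}$ is defined on global amplitudes over any symplectic
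supermanifold. In each Darboux chart it is the canonical operator
$\Delta^{a}+\kappa V^{a}$. There is no conflict with Theorem~\ref{t1}, because
$T_{e^{\prime}e}$ is an integral transformation in $\theta$ rather than a
change of coordinates, and it need not preserve $\Delta^{a}$ and $V^{a}$
separately.

The variable $\zeta$ may equally well take values in a bundle with constant
orthosymplectic transition matrices, since these commute with $d$ and
$d^{\Lambda}$. For flat $\Gamma$ one can choose $\Pi TM$ with its parallel
frames. Then $T_{e^{\prime}e}$ is the usual linear substitution of $\theta$,
and one recovers the operators of \cite{gmt} globally. Similarly, take
$y\in M$, $\zeta\in\Pi T_{y}M$, and a frame parallel for $\hat{\Gamma}$. Then
(\ref{Q}) is the operator $\Delta^{a}+\kappa V^{a}$ of Theorem~\ref{t2}, and
(\ref{main}) extends it from $\mathcal{O}$ to all of $M\times M$.

\subsection{Quantization Rules}

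The scheme of \cite{gl,gmt} contains constants $\alpha$, $\beta$, $\gamma$. The
quantum action $W$ and the gauge-fixing function $X$ obey
\begin{equation}
\Big(\Delta^{a}+\frac{i}{2\hbar}\big[(\alpha+\gamma)U^{a}+\beta V^{a}\big]\Big)
e^{iW/\hbar}=0,\quad
\Big(\Delta^{a}+\frac{i}{2\hbar}\big[(\alpha-\gamma)U^{a}-\beta V^{a}\big]\Big)
e^{iX/\hbar}=0, \label{oldme}
\end{equation}
where the normalization of $V^{a}$ has been absorbed in $\beta$. We take $\beta$
real and nonzero, so that $V^{a}$ is actually present, and set
\[
\kappa=\frac{i\beta}{2\hbar},\qquad
\Phi_{W}=\exp\frac{i}{\hbar}\Big(W+\frac{\alpha+\gamma}{2}S_{0}\Big),\qquad
\Phi_{X}=\exp\frac{i}{\hbar}\Big(X+\frac{\alpha-\gamma}{2}S_{0}\Big).
\]
For arbitrary $\Gamma$ and $S_{0}$, we define the master equations and the
vacuum functional by
\begin{gather}
Q_{\kappa}^{a}\Phi_{W}=0,\qquad Q_{-\kappa}^{a}\Phi_{X}=0, \label{me}\\
Z=\int dy\int_{M}dv(x)\int d\theta_{1}\,d\theta_{2}\;\Phi_{W}\Phi_{X}. \label{Z}
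\end{gather}
Here $dv$ is the Liouville measure, and $\theta$ is taken in a symplectic frame.
The equations are linear, and we admit all global amplitudes as solutions. The
amplitudes $\Phi_{W}$ and $\Phi_{X}$ are glued by means of $\mathcal{F}_{\kappa}$
and $\mathcal{F}_{-\kappa}$, respectively.

Under the conditions (\ref{old}) and in a parallel frame, (\ref{me}) is
equivalent to (\ref{oldme}), by (\ref{conj}) below. Also,
$\Phi_{W}\Phi_{X}=\exp\frac{i}{\hbar}(W+X+\alpha S_{0})$, so (\ref{Z}) is then
the vacuum functional of \cite{gmt}. In general, $\hbar^{2}Q_{\kappa}^{a}$ is
polynomial in $\hbar$ and in the operators $\hbar\,\partial$. Hence (\ref{me})
has a classical limit, in which the last term of (\ref{Q}) gives an expression
cubic in $\theta$ and $\partial W/\partial\theta$.

Statements about integrals are made under the customary assumptions. The frames
are consistently oriented, the integrals exist and may be performed in any
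order, and integration by parts gives no boundary terms. All this is automatic
if $M$ is a compact ordinary manifold and the amplitudes are smooth, with
compact support in $y$.

\begin{theorem}
\label{t4}Let $\Psi_{W}=\mathcal{F}_{\kappa}\Phi_{W}$ and
$\Psi_{X}=\mathcal{F}_{-\kappa}\Phi_{X}$. The $\theta$-integral in (\ref{Z})
does not depend on the frame, and (\ref{me}), (\ref{Z}) are equivalent to
\begin{equation}
d\Psi_{W,X}=d^{\Lambda}\Psi_{W,X}=0,\qquad
Z=C_{\kappa}\int dy\,d\zeta\int_{\Pi TM}\Psi_{W}\Psi_{X}, \label{harm}
\end{equation}
with a nonzero constant $C_{\kappa}$. Hence the schemes with different
$\Gamma$, $g$, $\alpha$, $\beta$, $\gamma$ are equivalent. The change of gauge
\begin{equation}
\Phi_{X}\rightarrow\Phi_{X}+Q_{-\kappa}^{1}Q_{-\kappa}^{2}\,\Xi, \label{gauge}
\end{equation}
with any global amplitude $\Xi$, preserves (\ref{me}) and leaves $Z$ unchanged.
\end{theorem}

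The proof is in Appendix~C. The usual infinitesimal change of gauge, generated
by an even function $F$, is
$[Q_{-\kappa}^{1},[Q_{-\kappa}^{2},F]]\Phi_{X}$. It has the form (\ref{gauge})
with $\Xi=F\Phi_{X}$.

Let us show that the curved scheme has the expected solutions. Let
$\mathcal{C}$ be any oriented supermanifold of fields $\phi$, including ghosts
and auxiliary fields. Suppose that it carries an action $S$, a volume element
$\mu\,d\phi$, and odd vector fields $s_{1}$, $s_{2}$ that preserve both and obey
$[s_{a},s_{b}]=0$. Take $M=T^{\ast}\mathcal{C}$, with fibre coordinates
$\bar{\phi}$. For an even function $F(\phi)$, put
$p=\bar{\phi}-\partial F/\partial\phi$. Let $H$ be the function linear in
$\bar{\phi}$ that equals $s_{2}F$ on the graph $p=0$, for every $F$. Then
\begin{equation}
\Psi_{W}=\mu\,e^{\frac{i}{\hbar}(S+dH)}\,\delta(d\phi-s_{1}\phi),\qquad
\Psi_{X}=\delta(p)\,\delta(dp) \label{sol}
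\end{equation}
are global solutions of (\ref{harm}), as shown in Appendix~D. We multiply them
by functions of $(\zeta,y)$ whose product has a finite nonzero integral. Up to
a constant, we then obtain
\begin{equation}
Z=\int_{\mathcal{C}}d\phi\,\mu\,\exp\frac{i}{\hbar}\left(S+s_{1}s_{2}F\right),
\label{Zc}
\end{equation}
which is the BRST--antiBRST vacuum functional of a theory with a closed gauge
algebra. This covers, for instance, a field space with body
$\mathbb{CP}^{2}\times\mathbb{R}^{m}$. For such a space, Theorem~\ref{t1}
excludes the earlier schemes in general coordinates.

Theorem~\ref{t3} also describes the smooth solutions when $M$ is a compact
ordinary manifold of dimension $2n$. Fix $y$ and expand $\Psi$ in the odd
variables $\zeta$. Solutions modulo (\ref{gauge}) then form $2^{2n}$ copies of
$(\ker d\cap\ker d^{\Lambda})/\mathrm{im}\,dd^{\Lambda}$, which is
finite-dimensional by Tseng and Yau \cite{ty}. By Mathieu's theorem
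\cite{mathieu}, every de Rham class has a $d^{\Lambda}$-closed representative
if and only if all the maps
\begin{equation}
[\omega]^{k}:H^{n-k}(M)\rightarrow H^{n+k}(M) \label{HL}
\end{equation}
are isomorphisms. Consequently, \emph{every solution of the BRST equation
$Q_{\kappa}^{1}\Phi=0$ can be made a solution of both master equations by
adding a BRST-exact term if and only if (\ref{HL}) are isomorphisms.}

\section{Conclusion}

We have determined the role of flatness in BRST--antiBRST quantization in
general coordinates. It is necessary for the triplectic algebra on
$\mathcal{M}$. It is not necessary for the modified triplectic algebra in
superfield variables, which can be realized near the diagonal for any Fedosov
supermanifold and any symmetric tensor. It is not needed for the master
equations and the vacuum functional either. These exist globally, depend only
on the symplectic structure, and include the scheme of \cite{gmt} as the flat
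case.

As in the earlier geometric formulations, we have not addressed the
regularization needed for infinitely many fields. We have given explicit global
solutions for closed gauge algebras. The existence of global solutions with
prescribed boundary conditions for open algebras is not established here.

\appendix

\section{Triplectic Algebra}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Theorem~\ref{t1}. If a flat connection exists, the operators
(\ref{DV}) are admissible and satisfy (\ref{tr}); see \cite{gl} or
(\ref{flat}) below. Suppose, conversely, that admissible operators obey
(\ref{weak}).

\emph{Lowest terms.} Expand the operators at $\theta=0$, assigning degree $+1$
to $\theta$ and $-1$ to $\partial/\partial\theta$. The element $-1\in Sp(2)$
changes the sign of $\theta$ and of each doublet, so only odd degrees occur.
Since $\Delta^{a}$ has order two, its expansion begins in degree $-1$. That of
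$V^{a}$ begins in degree $+1$, because $V^{a}$ vanishes at $\theta=0$. The
lowest terms are themselves admissible doublets satisfying (\ref{weak}), and we
replace the operators by them.

All the identities needed below are multilinear. After adjoining auxiliary odd
constants, it is enough to check them for even functions $f,h,k$ and even
vector fields $\mathsf{X},\mathsf{Y},\mathsf{Z}$ on $M$ \cite{dm}.

\emph{The connection.} The brackets $(\;,\;)^{a}$ are graded symmetric
biderivations of degree $-1$. For odd $F$ and $G$, the equality
$(\Delta^{1})^{2}=0$ gives
$[[\Delta^{1},F],[\Delta^{1},G]]=[\Delta^{1},(F,G)^{1}]$. Hence
\begin{equation}
(F,(G,K)^{1})^{1}-(G,(F,K)^{1})^{1}=((F,G)^{1},K)^{1}. \label{jac}
\end{equation}
By (\ref{adm}) and the nondegeneracy of $\omega$, the rule
$(\mathsf{X}_{b},f)^{a}=\delta_{b}^{a}\,\mathsf{X}f$ identifies even vector
fields $\mathsf{X}$ with odd functions $\mathsf{X}_{b}$ linear in $\theta_{b}$.

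The bracket $(\mathsf{X}_{b},\mathsf{Y}_{c})^{a}$ is linear in $\theta$ and
antisymmetric in its arguments. The $Sp(2)$-invariant tensors with two upper
and two lower indices are spanned by the two products of Kronecker symbols.
Therefore
\begin{equation}
(\mathsf{X}_{b},\mathsf{Y}_{c})^{a}
=\delta_{b}^{a}(D_{\mathsf{X}}\mathsf{Y})_{c}
-\delta_{c}^{a}(D_{\mathsf{Y}}\mathsf{X})_{b} \label{D}
\end{equation}
for some bilinear operation $D$. The Leibniz rule for
$(\mathsf{X}_{1},\mathsf{Y}_{2})^{1}=(D_{\mathsf{X}}\mathsf{Y})_{2}$ shows that
$D$ is a connection. Applying (\ref{jac}) to
$(\mathsf{X}_{1},\mathsf{Y}_{1},f)$, and then to
$(\mathsf{X}_{1},\mathsf{Y}_{1},\mathsf{Z}_{2})$, we find
\[
D_{\mathsf{X}}\mathsf{Y}-D_{\mathsf{Y}}\mathsf{X}=[\mathsf{X},\mathsf{Y}],\qquad
[D_{\mathsf{X}},D_{\mathsf{Y}}]\mathsf{Z}=D_{[\mathsf{X},\mathsf{Y}]}\mathsf{Z}.
\]
Thus $D$ is symmetric and flat.

\emph{Compatibility with $\omega$.} Write $V_{2}=V^{1}$ and $V_{1}=-V^{2}$. By
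(\ref{adm}), $V_{a}f=\mathsf{X}_{a}^{f}$, where $\mathsf{X}^{f}$ is the
Hamiltonian vector field of $f$, up to a universal sign. In particular,
$\mathsf{X}^{\mathsf{X}^{f}h}=[\mathsf{X}^{f},\mathsf{X}^{h}]$. Since the
$V_{a}$ anticommute, $B_{f}=V_{1}V_{2}f=-V_{2}V_{1}f$ is an $Sp(2)$-invariant
function, quadratic in $\theta$.

The relation $[\Delta^{1},V_{2}]=0$ is contained in (\ref{weak}). For odd $F$
it implies $V_{2}(F,h)^{1}=-(V_{2}F,h)^{1}+(F,V_{2}h)^{1}$. Taking $F=V_{1}f$
and using (\ref{D}) and the symmetry of $D$, we obtain
\begin{equation}
(B_{f},h)^{1}=\big([\mathsf{X}^{f},\mathsf{X}^{h}]
-D_{\mathsf{X}^{f}}\mathsf{X}^{h}\big)_{2}
=-\big(D_{\mathsf{X}^{h}}\mathsf{X}^{f}\big)_{2}. \label{Bf}
\end{equation}
The operators $\iota_{h}^{a}=(\,\cdot\,,h)^{a}$ are odd vertical vector fields
with $\theta$-independent coefficients, so they anticommute. Since $B_{f}$ is
invariant, $\iota_{k}^{b}\iota_{h}^{a}B_{f}$ is proportional to
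$\varepsilon^{ab}$. Hence
\[
\iota_{k}^{2}\iota_{h}^{1}B_{f}=-\iota_{k}^{1}\iota_{h}^{2}B_{f}
=\iota_{h}^{2}\iota_{k}^{1}B_{f}.
\]
By (\ref{Bf}), the function $(D_{\mathsf{X}^{h}}\mathsf{X}^{f})k$ is symmetric
in $h,k$. Hamiltonian vector fields span the tangent spaces. So, with $\omega$
regarded as a bilinear form on vector fields,
$\omega(D_{\mathsf{Y}}\mathsf{X}^{f},\mathsf{Z})$ is symmetric in
$\mathsf{Y},\mathsf{Z}$.

Differentiating $\omega(\mathsf{X}^{f},\mathsf{Z})=\pm\mathsf{Z}f$ gives
\[
(D_{\mathsf{Y}}\omega)(\mathsf{X}^{f},\mathsf{Z})
+\omega(D_{\mathsf{Y}}\mathsf{X}^{f},\mathsf{Z})
=\pm\big(\mathsf{Y}\mathsf{Z}f-(D_{\mathsf{Y}}\mathsf{Z})f\big).
\]
The right-hand side is also symmetric in $\mathsf{Y},\mathsf{Z}$. Thus the
tensor $(D_{\mathsf{Y}}\omega)(\mathsf{X},\mathsf{Z})$ is symmetric in
$\mathsf{Y},\mathsf{Z}$ and antisymmetric in $\mathsf{X},\mathsf{Z}$. Such a
tensor vanishes, so $D\omega=0$. This completes the proof.

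\section{Modified Triplectic Algebra}

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

We prove Theorem~\ref{t2}. The first step is a smooth supersymmetric version of
the symplectic exponential map \cite{ew}, obtained by Moser's method
\cite{moser}. The coordinates of $y$, even and odd, are parameters throughout.

\emph{The extended fields.} Let $\exp_{y}$ be the geodesic exponential map of
$\Gamma$, defined near the origin of $T_{y}M$. Let $u^{i}$ be linear
coordinates on $T_{y}M$ in a symplectic frame at $y$. Consider the constant
form $\sigma_{0}=\omega_{y}$ and the form $\sigma_{1}=\exp_{y}^{\ast}\omega$.
In normal coordinates, a symmetric connection has vanishing coefficients at
$u=0$. Since $\Gamma$ preserves $\omega$, it follows that
$\sigma_{1}-\sigma_{0}=O(u^{2})$.

The radial homotopy formula gives a one-form $\lambda=O(u^{3})$ with
$d\lambda=\sigma_{1}-\sigma_{0}$. Near $u=0$, the forms
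$\sigma_{t}=\sigma_{0}+t\,d\lambda$, $0\leq t\leq1$, are nondegenerate. The
equation $\iota_{v_{t}}\sigma_{t}=-\lambda$ therefore defines an even vector
field $v_{t}=O(u^{3})$. Its flow $\chi_{t}$ exists up to $t=1$ near the origin,
and
\[
\frac{d}{dt}\chi_{t}^{\ast}\sigma_{t}
=\chi_{t}^{\ast}\left(d\iota_{v_{t}}\sigma_{t}+d\lambda\right)=0.
\]
Thus $\varphi_{y}=\exp_{y}\circ\chi_{1}$ satisfies
\begin{equation}
\varphi_{y}^{\ast}\omega=\omega_{y},\qquad\chi_{1}(u)=u+O(u^{3}). \label{phi}
\end{equation}

No step depends on the frame at $y$. Hence $(y,u)\mapsto(\varphi_{y}(u),y)$ is
well defined near the whole zero section of $TM$. It identifies the zero
section with the diagonal and has invertible differential there. It is
therefore a diffeomorphism of a smaller neighbourhood onto a neighbourhood
$\mathcal{O}$ of the diagonal. Its inverse gives Darboux coordinates
$u^{i}(x,y)$ centred at $y$.

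Define $\hat{\Gamma}(\,\cdot\,,y)$ as the connection whose coefficients vanish
in these coordinates. Define $\hat{g}(\,\cdot\,,y)$ as the tensor whose
components in these coordinates are the constants $g_{ij}(y)$. Another frame at
$y$ changes $u$ by a linear map independent of $x$, so both definitions are
global on $\mathcal{O}$.

By (\ref{phi}), $u$ agrees with the normal coordinates through second order.
This gives $\hat{\Gamma}(y,y)=\Gamma(y)$ and $\hat{g}(y,y)=g(y)$. If $\Gamma$
is flat, its normal coordinates are affine and $\sigma_{1}=\sigma_{0}$, so
$\hat{\Gamma}=\Gamma$. If, in addition, $g$ is covariantly constant, then
$\hat{g}=g$.

\emph{The algebra.} In the coordinates $u$ we have
$\nabla_{i}=\partial_{i}=\partial/\partial u^{i}$. The operators
$\Delta^{a}=\pi^{ia}\partial_{i}$ are odd elements of the supercommutative
algebra generated by $\pi^{ia}$ and $\partial_{i}$, so they anticommute. The
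same argument applies to $V^{a}$. From
$[\pi^{ia},\theta_{b}^{j}]=\delta_{b}^{a}\omega^{ij}$ we obtain
\begin{equation}
[\pi^{ia}\partial_{i},\theta_{b}^{j}\partial_{j}]
=(-1)^{\epsilon_{i}(\epsilon_{j}+1)}[\pi^{ia},\theta_{b}^{j}]\,
\partial_{i}\partial_{j}
=\delta_{b}^{a}\,\omega^{ij}\partial_{i}\partial_{j}=0. \label{flat}
\end{equation}
The last equality holds because $\omega^{ij}$ is antisymmetric on even indices
and symmetric on odd ones. This proves (\ref{tr}).

The function $S_{0}$ built from $\hat{g}$ is independent of $u$. Hence
$U^{a}=(\pi^{ia}S_{0})\partial_{i}$ is a vector field, and
$[U^{a},S_{0}]=[V^{a},S_{0}]=0$. For any constant $t$, these two equalities give
\begin{equation}
e^{-tS_{0}}\Delta^{a}e^{tS_{0}}=\Delta^{a}+tU^{a},\qquad
e^{-tS_{0}}V^{a}e^{tS_{0}}=V^{a}. \label{conj}
\end{equation}
The same two equalities, and hence (\ref{conj}), also follow from (\ref{old}).
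Conjugating (\ref{tr}) by $e^{tS_{0}}$ and comparing powers of $t$, we obtain
(\ref{mtr}). Theorem~\ref{t2} is proved.

Finally, evaluate (\ref{dd}) in a Darboux chart with its trivial connection.
Then $d=\xi^{i}\partial_{i}$ and $d^{\Lambda}=\pi_{\xi}^{i}\partial_{i}$, and
the calculation leading to (\ref{flat}) proves (\ref{hodge}).

\section{Master Operators and Vacuum Functional}

\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}

We prove Theorems~\ref{t3} and~\ref{t4}. Write $B\mapsto B^{\prime}$ for
$\mathcal{F}_{\kappa}B=B^{\prime}\mathcal{F}_{\kappa}$. The even part of $M$
has even dimension, so the measure $d\theta_{1}$ is even. The transformation
(\ref{F}) is a Fourier transformation, since $\kappa$ is imaginary, followed by
an invertible linear substitution.

\emph{Transformation of the operators.} The definition (\ref{F}) and an
integration by parts give $\theta_{2}\mapsto\xi-\zeta$ and
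$\pi^{1}\mapsto\kappa(\xi+\zeta)$. Differentiating (\ref{F}) gives
$\pi^{2}-\kappa\theta_{1}\mapsto\pi_{\xi}$ and
$-\pi^{2}-\kappa\theta_{1}\mapsto\pi_{\zeta}$. Therefore
\begin{equation}
\psi_{+}^{i1}\mapsto2\kappa\,\xi^{i},\qquad
\psi_{+}^{i2}\mapsto\pi_{\xi}^{i},\qquad
\psi_{-}^{i1}\mapsto2\kappa\,\zeta^{i},\qquad
\psi_{-}^{i2}\mapsto-\pi_{\zeta}^{i}. \label{dict}
\end{equation}

The kernel of (\ref{F}) is independent of $x$, so $e_{i}\mapsto e_{i}$. The
kernel is also annihilated by
$\mathcal{A}_{i}(\theta_{1})+\mathcal{A}_{i}(\xi)+\mathcal{A}_{i}(\zeta)$.
Moreover, $\mathcal{A}_{i}(\theta_{1})$ has zero divergence, and
$\mathcal{A}_{i}(\xi)+\mathcal{A}_{i}(\zeta)$ acts on functions of
$\theta_{2}=\xi-\zeta$ as $\mathcal{A}_{i}(\theta_{2})$. One more integration
by parts yields
\begin{equation}
\nabla_{i}\mapsto e_{i}-\mathcal{A}_{i}(\xi)-\mathcal{A}_{i}(\zeta)
=\nabla_{i}^{\xi}-\mathcal{A}_{i}(\zeta). \label{nab}
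\end{equation}
On the other hand, (\ref{dict}) and
$\omega_{kl}\pi_{\zeta}^{l}=\partial/\partial\zeta^{k}$ give
\begin{equation}
-\frac{1}{2\kappa}\,\psi_{-}^{j1}A_{ij}{}^{k}\omega_{kl}\,\psi_{-}^{l2}
\mapsto\mathcal{A}_{i}(\zeta). \label{corr}
\end{equation}
Adding (\ref{nab}) and (\ref{corr}), and multiplying from the left by
$\psi_{+}^{ia}$, we find
\[
Q_{\kappa}^{1}\mapsto2\kappa\,\xi^{i}\nabla_{i}^{\xi},\qquad
Q_{\kappa}^{2}\mapsto\pi_{\xi}^{i}\nabla_{i}^{\xi}.
\]
By (\ref{dd}), this is (\ref{main}). Equation (\ref{QQ}) now follows from
(\ref{hodge}). The independence of $\Gamma$ follows because
$\mathcal{F}_{\kappa}$, $d$ and $d^{\Lambda}$ do not involve it.

\emph{Covariance.} The algebra of $Sp(2)$ is generated by two operators, for
which (\ref{dict}) gives
\[
\theta_{2}^{i}\frac{\partial}{\partial\theta_{1}^{i}}
\mapsto2\kappa\big(\omega(\xi)-\omega(\zeta)\big),\qquad
\theta_{1}^{i}\frac{\partial}{\partial\theta_{2}^{i}}
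\mapsto-\frac{1}{2\kappa}\big(\Lambda_{\xi}-\Lambda_{\zeta}\big).
\]
Here $\Lambda_{\xi}$ and $\Lambda_{\zeta}$ denote $\Lambda$ in the respective
variables. Both right-hand sides commute with $\mathcal{A}_{i}(\zeta)$. Hence
the left-hand side of (\ref{corr}) is an $Sp(2)$-scalar, and (\ref{Q}) is a
doublet.

Let $\rho_{e^{\prime}e}$ be the substitution that rewrites a form in the frame
$e^{\prime}$, and put
$T_{e^{\prime}e}=\mathcal{F}_{\kappa}^{-1}\rho_{e^{\prime}e}\mathcal{F}_{\kappa}$.
This map is invertible, acts pointwise in $x$, and inherits the composition law
of $\rho_{e^{\prime}e}$. It intertwines the operators (\ref{Q}), because $d$
and $d^{\Lambda}$ are frame-independent. Theorem~\ref{t3} is proved.

\emph{The vacuum functional.} The first equalities in (\ref{harm}) are
(\ref{main}) for $\kappa$ and $-\kappa$. In the integral of
$\Psi_{W}\Psi_{X}$, pass to the variables $\theta_{2}=\xi-\zeta$ and
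$r=\xi+\zeta$. The integral
$\int dr\,e^{-\kappa\omega(\theta_{1}-\theta_{1}^{\prime},\,r)}$ is a nonzero
multiple of $\delta(\theta_{1}-\theta_{1}^{\prime})$. This gives the Parseval
identity
\begin{equation}
\int d\theta_{1}\,d\theta_{2}\,\Phi_{W}\Phi_{X}
=C_{\kappa}\int d\xi\,d\zeta\,\Psi_{W}\Psi_{X}. \label{pars}
\end{equation}
A change of oriented symplectic frame has unit Berezinian, so (\ref{pars}) is
frame-independent. In a Darboux chart, $dv\,d\xi$ is the canonical measure on
$\Pi TM$. This proves the formula for $Z$ in (\ref{harm}). Apart from the
normalization $C_{\kappa}$, the equations (\ref{harm}) contain none of
$\Gamma$, $g$, $\alpha$, $\beta$, $\gamma$, which is the asserted equivalence.

The change (\ref{gauge}) preserves the master equations by (\ref{QQ}). It adds
to $\Psi_{X}$ a $d$-exact form. Since $d\Psi_{W}=0$, the change of
$\Psi_{W}\Psi_{X}$ is also $d$-exact, and its integral over $\Pi TM$ vanishes.
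Theorem~\ref{t4} is proved.

\section{Closed Gauge Algebras}

\setcounter{equation}{0}
\renewcommand{\theequation}{D.\arabic{equation}}

We verify that (\ref{sol}) solves (\ref{harm}). In the Darboux coordinates
$(\phi,\bar{\phi})$, every term of $\Lambda$ contains one derivative with
respect to $d\phi$ and one with respect to $d\bar{\phi}$. The same is true in
the Darboux coordinates $(\phi,p)$. The forms
\[
\Psi_{0}=\mu\,e^{iS/\hbar}\delta(d\phi),\qquad\Psi_{X}=\delta(p)\,\delta(dp)
\]
are globally defined and closed. The first is independent of $d\bar{\phi}$, and
the second, in the coordinates $(\phi,p)$, is independent of $d\phi$. So both
are annihilated by $\Lambda$, and hence by $d^{\Lambda}$. For ordinary
manifolds, this property of Lagrangian currents appears in \cite{ty}.

Lift $s_{a}$ to anticommuting Hamiltonian vector fields on
$T^{\ast}\mathcal{C}$. Let $\iota_{a}$ and $\mathcal{L}_{a}$ be the
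corresponding contractions and Lie derivatives. The operators $\iota_{a}$ are
even. The Cartan relations and the invariance of $\omega$, $\mu$, $S$ give
\begin{equation}
[d,\iota_{a}]=\pm\mathcal{L}_{a},\qquad[\mathcal{L}_{a},\iota_{b}]=0,\qquad
[\Lambda,\iota_{a}]=[\Lambda,\mathcal{L}_{a}]=0,\qquad
\mathcal{L}_{a}\Psi_{0}=0. \label{cartan}
\end{equation}
The signs marked $\pm$ play no role. It follows that
$[d^{\Lambda},\iota_{1}]=0$ and
$d\,e^{-\iota_{1}}=e^{-\iota_{1}}(d\mp\mathcal{L}_{1})$. Therefore
\[
\Psi_{1}=e^{-\iota_{1}}\Psi_{0}=\mu\,e^{iS/\hbar}\delta(d\phi-s_{1}\phi)
\]
is annihilated by $d$, $d^{\Lambda}$ and $\mathcal{L}_{2}$.

The odd function $H$ is the Hamiltonian of the lift of $s_{2}$, so (\ref{dd})
gives $[d^{\Lambda},H]=\pm\iota_{2}$. By (\ref{hodge}),
\[
[d^{\Lambda},dH]=-[d,[d^{\Lambda},H]]=\pm\mathcal{L}_{2}.
\]
Also $\mathcal{L}_{2}\,dH=0$, because $[s_{2},s_{2}]=0$. Hence, for any
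constant $c$,
\[
d\,e^{c\,dH}=e^{c\,dH}d,\qquad
d^{\Lambda}e^{c\,dH}=e^{c\,dH}\big(d^{\Lambda}\pm c\,\mathcal{L}_{2}\big).
\]
With $c=i/\hbar$, we conclude that $\Psi_{W}=e^{c\,dH}\Psi_{1}$ is annihilated
by $d$ and $d^{\Lambda}$.

In the integral of $\Psi_{W}\Psi_{X}$, the factor $\Psi_{X}$ restricts
$\Psi_{W}$ to the graph $p=0$, where $dH=d(s_{2}F)$. The remaining delta
function replaces $d\phi$ by $s_{1}\phi$, which turns $d(s_{2}F)$ into
$s_{1}s_{2}F$. This gives (\ref{Zc}).

\end{document}
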